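# Yang–Baxter Kernels and Hamiltonian Structures for Lax Equations with Poles of Arbitrary Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct local Poisson brackets on a coupled algebra of pseudo-differential operators from scalar solutions of the associative Yang–Baxter equation. For every pair $(m,n)$ this gives a dispersive bi-Hamiltonian structure of the two-component BKP hierarchy, which restricts to the $(2m,2n)$-reduction. The case $n>1$ had been left open. We show that in this case the quadratic $R$-matrix tensor is not tangent to the Lax operators, and we find the term that corrects it. We solve the same problem for the dispersive Whitham hierarchy with any number of poles of any orders. The central invariants of all the reduced structures are computed.

## 1 Introduction

Hamiltonian structures of a Lax equation are most often found by the classical $R$-matrix formalism [1, 2, 3]. It produces Poisson brackets on a whole algebra of operators, which must then be restricted or reduced to the set where the Lax operator lives. We treat two hierarchies for which this last step has been an obstacle.

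The first is the two-component BKP hierarchy [4]. Its Lax form [5] involves two operators $P=D+\cdots$ and $\hat P=D^{-1}\rho+\cdots$, and a bi-Hamiltonian structure for it was found by Wu and Xu [6]. Wu [7] then obtained one for each pair $(DP^{2m},D\hat P^{2})$, and reduced it to that of the Drinfeld–Sokolov hierarchy of type $D^{(1)}_{m+1}$. For $(DP^{2m},D\hat P^{2n})$ with $n>1$ he obtained only the dispersionless structures, which are related to Frobenius manifolds [8]. He left the dispersive case open, because the operators $(\hat P^{2n})_-$ are hard to describe. The reductions have since been studied through bilinear and Lax equations [9, 10] and in the dispersionless limit [11]. To our knowledge the Hamiltonian problem has remained unsolved.

The second is the dispersive Whitham hierarchy of Szablikowski and Błaszak [12], which has one Lax operator at infinity and one at each of $N$ movable points. For $N=1$, Wu and Zhou [13] constructed bi-Hamiltonian structures from $(P^m,\hat P)$ and asked whether they exist for $(P^m,\hat P^n)$. For reductions whose finite poles are simple, Hamiltonian structures are known [14], and so are the central invariants when $N=1$ [15]. For arbitrary pole orders, Hirota equations and Lax forms were recently obtained by Carlet, van de Leur and Shadrin [16].

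We solve both problems.

1. For all $m,n\ge1$ the two-component BKP hierarchy has a local bi-Hamiltonian structure (Theorem 4.2). It is Wu's structure when $n=1$, and it deforms his dispersionless structure for every $n$. For $n>1$ it differs from the $R$-matrix formula by an explicit and necessary sum over roots of unity (Propositions 4.3 and 4.4).
2. This structure restricts to the $(2m,2n)$-reduction, which has $m+n$ fields. All its central invariants equal $1/12$ (Theorem 4.5).
3. It belongs to a family of Hamiltonian structures that depends on two arbitrary series and a constant (Theorem 4.6).
4. The dispersive Whitham hierarchy has a local bi-Hamiltonian structure for every $N$ and all pole orders. It restricts to the corresponding reduction, with central invariants $1/24$ (Theorems 5.1 and 5.2).

As in [5, 7], the setting is formal. Brackets are series in a dispersion parameter, and their coefficients are differential polynomials.

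Our method never describes the negative parts of powers of $\hat P$. We write the bracket directly on the Lax operators, using a function of left and right multiplication by them. The proof of the Jacobi identity is modelled on a known finite-dimensional fact: an $r$-matrix acting with coisotropic stabilizers defines a Poisson structure [17, 18]. The additional work here is to make sense of the singular operator that plays the role of the $r$-matrix, and to prove that the resulting bracket is local.

Section 2 introduces the kernels, and Section 3 constructs the brackets. Sections 4 and 5 apply them to the two hierarchies, and Section 6 concludes.

## 2 Pseudo-differential operators and kernels

### 2.1 The coupled algebra

Let $C$ be a commutative complex algebra with a derivation $\partial=\mathrm d/\mathrm dx$. We identify operators with their symbols and use the product
$$XY=\sum_{r\ge0}\frac{\epsilon^r}{r!}\,\frac{\partial^rX}{\partial D^r}\cdot\partial^rY ,$$
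where the dot is the commutative product. Thus $D=\epsilon\partial$. The formal parameter $\epsilon$ counts $x$-derivatives and replaces the grading used in [5, 7].

Fix $\varphi_1,\dots,\varphi_N\in C$ with invertible differences, and put
$$\mathcal D_0=C((D^{-1}))((\epsilon)),\qquad \mathcal D_a=C((D-\varphi_a))((\epsilon)),\qquad \mathfrak D=\mathcal D_0\times\dots\times\mathcal D_N .$$
For $X\in\mathcal D_a$, let $X_+$ and $X_-$ be the parts with nonnegative and negative powers of $D-\varphi_a$ (of $D$ if $a=0$). Let $\operatorname{res}X$ be the coefficient of the power $-1$. For $a\ge1$ write $\mathcal R_a=(\mathcal D_a)_+$.

Let $\mathfrak D^{\rm rat}\subset\mathfrak D$ consist of the tuples that, at each order in $\epsilon$, are the expansions of one rational function of $D$ with poles only at $\infty,\varphi_1,\dots,\varphi_N$. Partial fractions give a decomposition into subalgebras
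$$\mathfrak D=\mathfrak D^{\rm rat}\oplus\mathfrak D',\qquad \mathfrak D'=(\mathcal D_0)_-\times\mathcal R_1\times\dots\times\mathcal R_N .$$
The two projections are $\pi X=(X_0)_++\sum_{a\ge1}(X_a)_-$ and $\pi'=1-\pi$.

The residue of a commutator is $\epsilon$ times the $x$-derivative of a bidifferential expression. Hence
$$\langle X\rangle=\int\Big(\operatorname{res}X_0-\sum_{a\ge1}\operatorname{res}X_a\Big)\mathrm dx,\qquad \langle X,Y\rangle=\langle XY\rangle \tag{2.1}$$
define a trace and an invariant inner product. The trace vanishes on $\mathfrak D^{\rm rat}$ by the residue theorem, and $\langle\mathfrak D',\mathfrak D'\rangle=0$.

We consider Lax operators $\mathbf P=(P_0,\dots,P_N)$ of the form
$$P_0=D+\sum_{i\ge1}u_{0,i}D^{-i},\qquad P_a=(D-\varphi_a)^{-1}B_a,\quad B_a=\sum_{i\ge0}u_{a,i}(D-\varphi_a)^i , \tag{2.2}$$
with $u_{a,0}$ invertible. The coefficients may be power series in $\epsilon$. For $a\ge1$ put $Q_a=P_a^{-1}\in\mathcal R_a$.

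An expression is *local* if, at each order in $\epsilon$, each of its coefficients is a differential polynomial in the fields and test functions. Division by $u_{a,0}$ and by $\varphi_a-\varphi_b$ is allowed.

### 2.2 Twisted test functions

To check a local identity, we may take the fields to be smooth functions of period $1$, and let each test function satisfy $\theta(x+1)=\mu\theta(x)$ with a constant multiplier $\mu\neq1$. We call such test functions, and operators with such coefficients, *twisted*. Nothing is lost, because all jets at a point remain arbitrary.

The same applies to an identity between integrals that are multilinear in two or three test functions whose multipliers have product $1$. Indeed, integration by parts frees one test function from derivatives, and its coefficient must then vanish pointwise.

The gain is that $\partial$ is invertible on twisted functions.

**Lemma 2.1.** *On twisted operators each $\operatorname{ad}_{P_a}$ is invertible. The inverse of $\operatorname{ad}_{P_0}$ does not raise the order in $D$, and the inverse of $\operatorname{ad}_{Q_a}$ preserves $\mathcal R_a$.*

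*Proof.* Let $p$ be the $\epsilon^0$-part of $P_0$ or of $Q_a$. Every Laurent series at the corresponding point is uniquely a sum $\sum c_kp^k$ of commutative powers. The $\epsilon^1$-term of its commutator with $P_0$ or $Q_a$ is
$$\frac{\partial p}{\partial D}\cdot\sum\partial(c_k)\,p^k .$$
The first factor is a unit of order zero, so this map is bijective and preserves the order at the point. The higher terms of $\operatorname{ad}_{P_0}$ do not raise the order, and those of $\operatorname{ad}_{Q_a}$ preserve $\mathcal R_a$. We can therefore invert order by order in $\epsilon$. Finally, $\operatorname{ad}_{P_a}X=-P_a(\operatorname{ad}_{Q_a}X)P_a$. ∎

### 2.3 Kernels

Let $P$ be one of the $P_a$, and put $\mathbb K=\mathbb C((w^{-1}))[[z-w]]$. An element $\phi=\sum_k\phi_k(w)(z-w)^k$ of $\mathbb K$ acts on $\mathcal D_a$ by
$$\phi X=\sum_k\operatorname{ad}_P^k(X)\,\phi_k(P).$$
Thus $z$ is left multiplication by $P$ and $w$ is right multiplication. The sum converges and is local, since $\operatorname{ad}_P=O(\epsilon)$. By Lemma 2.1, $(z-w)^{-1}$ also acts on twisted operators.

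**Definition 2.2.** A *kernel with constant $c\in\mathbb C$* is an antisymmetric series
$$\kappa(z,w)=\frac{v(w)}{z-w}+\kappa^\circ(z,w),\qquad 0\ne v\in w\,\mathbb C[[w^{-1}]],\quad\kappa^\circ\in\mathbb K,$$
such that, with $\kappa_{ij}=\kappa(z_i,z_j)$,
$$\kappa_{12}\kappa_{23}+\kappa_{23}\kappa_{31}+\kappa_{31}\kappa_{12}=-c. \tag{2.3}$$

This scalar form of the associative Yang–Baxter equation is classical, and so are its solutions.

**Proposition 2.3.** *For each $v$ and $c$ there is exactly one kernel, namely*
$$\kappa=\sqrt c\,\coth(\sqrt c\,\sigma),\qquad\sigma=\int_w^z\frac{\mathrm dy}{v(y)},$$
*read as $1/\sigma$ when $c=0$. For $v=f/f'$ and $c=\frac14$ it is*
$$\kappa=\frac12\,\frac{f(z)+f(w)}{f(z)-f(w)}. \tag{2.4}$$

*Proof.* Since $\sigma_{12}+\sigma_{23}+\sigma_{31}=0$, equation (2.3) is the addition formula for $\coth$. Conversely, letting $z_3\to z_2$ in (2.3) gives $v(w)\,\partial_w(1/\kappa)=c/\kappa^2-1$. This determines the expansion of $1/\kappa$ in $z-w$ recursively. ∎

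Now choose a kernel $\kappa_a$ for each $a$, all with the same constant $c$, and let $\kappa=(\kappa_0,\dots,\kappa_N)$ act componentwise.

**Lemma 2.4.** *For twisted elements of $\mathfrak D$ whose multipliers have product $1$, we have $\langle\kappa\xi_1,\xi_2\rangle=-\langle\xi_1,\kappa\xi_2\rangle$ and*
$$\sum_{\rm cyclic}\langle\xi_1,[\kappa\xi_2,\kappa\xi_3]\rangle=-c\,\langle\xi_1,[\xi_2,\xi_3]\rangle. \tag{2.5}$$

*Proof.* Work in one component and write $\xi_i=\operatorname{ad}_PW_i$. In the trace of $W_1W_2W_3$, let $z_i$ denote insertion of $P$ just before $W_i$. The differences $z_i-z_j$ are $O(\epsilon)$, so any element of $\mathbb C((z_1^{-1}))[[z_2-z_1,z_3-z_1]]$ can be inserted. Applying $\phi\in\mathbb K$ to $W_1$, $W_2$ or $W_3$ inserts $\phi_{12}$, $\phi_{23}$ or $\phi_{31}$ respectively.

Insert (2.3) multiplied by $(z_1-z_2)(z_2-z_3)(z_3-z_1)$. This gives
$$\big\langle(\kappa\xi_1)(\kappa\xi_2)\xi_3+\xi_1(\kappa\xi_2)(\kappa\xi_3)+(\kappa\xi_1)\xi_2(\kappa\xi_3)\big\rangle=-c\,\langle\xi_1\xi_2\xi_3\rangle .$$
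Antisymmetrizing in the indices $2,3$ gives (2.5). The same argument with two factors proves the first identity. ∎

## 3 Poisson brackets on the coupled algebra

### 3.1 The construction

Let $\mathcal M$ be a manifold of Lax operators (2.2), parametrized by independent fields. Let $\mathfrak g,\mathfrak s\subset\mathfrak D$ be subspaces dual under (2.1), with $\mathcal M\subset\mathfrak g$. Covectors are represented by elements $Y\in\mathfrak s$, modulo those that annihilate the tangent space. We impose three conditions, which are verified in Sections 4 and 5.

**(C1)** The space $\mathfrak g$ is a Lie algebra stable under $\pi$, and $[\mathbf P,V]$ is tangent to $\mathcal M$ for every $V\in\pi'\mathfrak g$.

**(C2)** We have $[\mathfrak g,\mathfrak s]\subset\mathfrak s$, and $\kappa$ maps twisted elements of $\mathfrak s$ into $\mathfrak g$. There is a splitting $\mathfrak s=(\mathfrak s\cap\mathfrak D^{\rm rat})\oplus\mathfrak s'$, with local projections, such that $\langle\mathfrak s',\pi'\mathfrak g\rangle=0$.

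For $Y\in\mathfrak s$ we use this splitting to write
$$[\mathbf P,Y]=\xi+\eta,\qquad \xi\in\mathfrak s\cap\mathfrak D^{\rm rat},\quad\eta=(\eta_0,\dots,\eta_N)\in\mathfrak s'. \tag{3.1}$$

**(C3)** We have $Q_a\eta_a\in\mathcal R_a$ for $a\ge1$, and $\eta_0=O(D^{-1})$. Moreover $\operatorname{res}\eta_0=\epsilon\,\partial g$ for a function $g$ that is local and linear in $Y$.

Write $v(\mathbf P)=(v_0(P_0),\dots,v_N(P_N))$ and $v_0=\nu w+O(1)$. Define the local operator
$$\mathcal P(Y)=\big[\mathbf P,\ \pi'\big(Yv(\mathbf P)+\kappa^\circ\xi\big)+\nu g\big]-\eta\,v(\mathbf P). \tag{3.2}$$

**Lemma 3.1.** *For twisted $Y$ we have $\pi\operatorname{ad}_{\mathbf P}^{-1}(\eta\,v(\mathbf P))=\nu g$ and*
$$\mathcal P(Y)=[\mathbf P,\pi'\kappa\xi]. \tag{3.3}$$

*Proof.* For $a\ge1$ let $l=1/z$ and $r=1/w$. These are left and right multiplication by $Q_a$, and
$$\frac{v_a(w)}{z-w}\,\eta_a=-\frac{r\,v_a(1/r)}{l-r}\,(Q_a\eta_a).$$
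The numerator is a power series in $r$. By (C3) and Lemma 2.1, the right side lies in $\mathcal R_a$.

For $a=0$, both $\eta_0v_0(P_0)$ and $[P_0,\nu g]$ equal $\nu\epsilon\,\partial g+O(D^{-1})$. Hence $\operatorname{ad}_{P_0}^{-1}(\eta_0v_0(P_0))=\nu g+O(D^{-1})$. This proves the first claim.

By (3.1), $\kappa\xi=\kappa^\circ\xi+Yv(\mathbf P)-\operatorname{ad}_{\mathbf P}^{-1}(\eta\,v(\mathbf P))$. Applying $\pi'$ and then $\operatorname{ad}_{\mathbf P}$ gives (3.3). ∎

**Theorem 3.2.** *Under (C1)–(C3), $\mathcal P$ is a local Poisson tensor on $\mathcal M$, and it depends linearly on $\kappa$. If $[\mathbf P,Y]=0$, then*
$$\mathcal P(Y)=\big[\pi\big(Yv(\mathbf P)\big),\mathbf P\big]. \tag{3.4}$$

*Proof.* Linearity is clear from (3.2). If $[\mathbf P,Y]=0$, then $\xi=\eta=0$ and $g$ is constant, which gives (3.4). The remaining claims are local identities, so we test them on twisted covectors.

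*Tangency and antisymmetry.* Put $U=\kappa\xi$ and $V=\pi'U$. Then $V\in\pi'\mathfrak g$, so $\mathcal P(Y)=[\mathbf P,V]$ is tangent to $\mathcal M$. By (C2),
$$\langle Y,[\mathbf P,V']\rangle=-\langle\xi,V'\rangle\qquad\text{for all }V'\in\pi'\mathfrak g. \tag{3.5}$$
Since $\mathfrak D^{\rm rat}$ is isotropic, it follows that
$$\langle Y_1,\mathcal P(Y_2)\rangle=-\langle\xi_1,\kappa\xi_2\rangle. \tag{3.6}$$
This is antisymmetric by Lemma 2.4. Tangency and antisymmetry imply that $\mathcal P$ kills every $Y$ that annihilates the tangent space. Thus $\mathcal P$ is a bivector on $\mathcal M$.

*The Jacobi identity.* It suffices to take $F_i=\int\theta_iy_i\,\mathrm dx$ for $i=1,2,3$, where the $y_i$ are any of the fields. Let $\theta_i$ be a twisted function with multiplier $e^{2\pi\sqrt{-1}/3}$, times a commuting constant $e_i$ with $e_i^2=0$. Integrals now pick out the coefficient of $e_1e_2e_3$, which is periodic. The coefficients of $e_i$ and $e_ie_j$ are twisted, hence total derivatives.

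Let $\xi_i,U_i,V_i$ belong to the gradient of $F_i$. The Hamiltonian vector field of $F_j$ moves $\mathbf P$ to
$$\mathbf P^{(j)}=\mathbf P+[\mathbf P,V_j]=(1-V_j)\,\mathbf P\,(1+V_j).$$
This changes the $\varphi_a$ by nilpotents, so $\mathfrak D^{\rm rat}$, $\mathfrak D'$ and the trace do not change. For $i\ne j$ the gradient of $F_i$ at $\mathbf P^{(j)}$ still has twisted coefficients, so (3.3) and (3.6) hold there. Write the value of $\xi_i$ at $\mathbf P^{(j)}$ as $\xi_i+\delta_j\xi_i$. Then $\delta_j\xi_i\in\mathfrak D^{\rm rat}$.

Conjugate $\mathbf P$ first by $1+V_3$ and then by $1+V_2$. By (3.5), the value of $F_1$ at the resulting point is $-\langle\delta_3\xi_1,V_2\rangle$. In the opposite order the value is $-\langle\delta_2\xi_1,V_3\rangle$. The second point is the first plus $[\mathbf P,[V_2,V_3]]$. Using (3.5) once more, we get
$$\langle\delta_2\xi_1,V_3\rangle-\langle\delta_3\xi_1,V_2\rangle=\langle\xi_1,[V_2,V_3]\rangle. \tag{3.7}$$

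The operator $\kappa$ at $\mathbf P^{(3)}$ is obtained from that at $\mathbf P$ by the same conjugation. Put $\nabla_j\xi_i=\delta_j\xi_i+[V_j,\xi_i]$. Then (3.6) gives
$$\{\{F_1,F_2\},F_3\}=-\langle\nabla_3\xi_1,U_2\rangle+\langle\nabla_3\xi_2,U_1\rangle .$$
In the cyclic sum, collect the two terms that contain $\nabla\xi_1$. Since $\delta_j\xi_1\in\mathfrak D^{\rm rat}$, it has the same pairing with $U_k$ as with $V_k$. By (3.7),
$$\begin{aligned}\langle\nabla_2\xi_1,U_3\rangle-\langle\nabla_3\xi_1,U_2\rangle&=\langle\xi_1,[V_2,V_3]-[V_2,U_3]-[U_2,V_3]\rangle\\&=\langle\xi_1,[\pi U_2,\pi U_3]\rangle-\langle\xi_1,[U_2,U_3]\rangle .\end{aligned}$$
The first term on the last line is the trace of an element of $\mathfrak D^{\rm rat}$, so it vanishes. By (2.5) the cyclic sum therefore equals $c\,\langle\xi_1,[\xi_2,\xi_3]\rangle$. This vanishes for the same reason. ∎

### 3.2 Pencils attached to powers of the Lax operators

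Fix positive integers $n_0,\dots,n_N$, and put $\mathbf L=(P_0^{n_0},\dots,P_N^{n_N})$ and $\mathbf L_\lambda=\mathbf L-\lambda$. Take the kernels (2.4) with $f=w^{n_a}-\lambda$:
$$\kappa_a=\frac12+\frac{w^{n_a}-\lambda}{z^{n_a}-w^{n_a}}=\frac12+\frac{1-\lambda w^{-n_a}}{n_a}\sum_{\omega^{n_a}=1}\frac{\omega w}{z-\omega w}. \tag{3.8}$$
They have $c=\frac14$ and $v_a=(w-\lambda w^{1-n_a})/n_a$. They are affine in $\lambda$, so the tensor (3.2) has the form $\mathcal P_2-\lambda\mathcal P_1$. If (C1)–(C3) hold for all $\lambda$, then $\mathcal P_1$ and $\mathcal P_2$ are compatible Poisson tensors.

We have $\delta\mathbf L=h\,\delta\mathbf P$, where $h_a=(z^{n_a}-w^{n_a})/(z-w)$ is a symmetric unit of $\mathbb K$. A covector $Y$ therefore corresponds to the gradient $Z=h^{-1}Y$ with respect to $\mathbf L$, and $[\mathbf P,Y]=[\mathbf L,Z]$.

**Proposition 3.3.** *Whenever (C1)–(C3) hold for (3.8), the Hamiltonian vector field of $Z$ is*
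$$\delta\mathbf L=\big[\mathbf L,\ \pi'(Z\mathbf L_\lambda)+g/n_0+\Gamma\big]-\eta\,\mathbf L_\lambda,\qquad \Gamma=\sum_{a=1}^N\frac1{n_a}\sum_{\substack{\omega^{n_a}=1\\ \omega\ne1}}\omega\,(W_{a,\omega})_- , \tag{3.9}$$
*where $W_{a,\omega}\in\mathcal D_a$ is the unique solution of*
$$W_{a,\omega}Q_a-\omega\,Q_aW_{a,\omega}=Q_a\eta_a\,(1-\lambda Q_a^{n_a}). \tag{3.10}$$
*Moreover, if $\mathbf L\in\mathfrak D^{\rm rat}$, then $\delta\mathbf L\in\mathfrak D^{\rm rat}$.*

*Proof.* For $\omega\neq1$ the element $r-\omega l$ is a unit of $\mathbb K$, so (3.10) has a unique solution, and it is local. Take $Z$ twisted and put $\kappa^\flat=\kappa-\frac12$. Then
$$\kappa\xi=\tfrac12\xi+Z\mathbf L_\lambda-\kappa^\flat\eta,\qquad[\mathbf L,\kappa^\flat\eta]=\eta\,\mathbf L_\lambda .$$
Since $\pi'\xi=0$, formula (3.3) gives
$$\delta\mathbf L=[\mathbf L,\pi'(Z\mathbf L_\lambda)+\pi\kappa^\flat\eta]-\eta\,\mathbf L_\lambda .$$

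We compute $\pi\kappa^\flat\eta$ from the sum in (3.8). By Lemma 3.1, the terms with $\omega=1$ contribute $g/n_0$. For $a=0$, the other terms keep $\eta_0$ of negative order and contribute nothing. For $a\ge1$ they contribute $\Gamma$, because $\omega w/(z-\omega w)=\omega l/(r-\omega l)$. This proves (3.9).

Writing $\pi'=1-\pi$ in (3.3) gives a second formula,
$$\delta\mathbf L=\tfrac12(\mathbf L\xi+\xi\mathbf L)-\lambda\xi-[\mathbf L,\pi\kappa\xi]. \tag{3.11}$$
If $\mathbf L\in\mathfrak D^{\rm rat}$, every term on the right lies in $\mathfrak D^{\rm rat}$. ∎

## 4 Hamiltonian structures for the two-component BKP hierarchy

### 4.1 Lax representation

Take $N=1$ and $\varphi_1=0$. Write $\mathbf P=(P,\hat P)$, $\mathcal R=\mathcal R_1$ and $Q=\hat P^{-1}$. Let $X^*$ be the formal adjoint of $X$. The manifold $\mathcal M$ consists of the pairs with
$$DP=D^2+\sum_{i\ge0}D^{-i}u_iD^{-i},\qquad D\hat P=B=\sum_{i\ge0}D^i\hat u_iD^i,$$
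where $\rho=\hat u_0$ is invertible. These are the operators of [5, 7], up to a linear change of the fields. The hierarchy is
$$\frac{\partial\mathbf P}{\partial t_k}=[(P^k)_+,\mathbf P],\qquad\frac{\partial\mathbf P}{\partial\hat t_k}=[-(\hat P^k)_-,\mathbf P],\qquad k=1,3,5,\dots \tag{4.1}$$

The anti-involution $X^\dagger=D^{-1}X^*D$ reverses the sign of the trace. Its eigenspaces
$$\mathfrak g=\{X^\dagger=-X\}=\{SD:S^*=S\},\qquad\mathfrak s=\{X^\dagger=X\}=\{D^{-1}K:K^*=-K\}$$
in $\mathfrak D$ are therefore dual to each other, and $\mathcal M\subset\mathfrak g$.

**Lemma 4.1.** *If $v_0$ and $v_1$ are odd series, then (C1)–(C3) hold with $g=0$ and $\mathfrak s'=\{D^{-1}K:K^*=-K,\ K\in\mathfrak D'\}$.*

*Proof.* A self-adjoint operator has zero residue, so $\pi(SD)=(\pi S)D$. Hence $\mathfrak g$ is stable under $\pi$, and $\pi'\mathfrak g$ consists of the $SD$ with $S^*=S\in\mathfrak D'$. For such $S=(S_0,S_1)$, the operator $[P,S_0D]$ has negative order and is odd under $\dagger$. Also
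$$D[\hat P,S_1D]=BS_1D-DS_1B$$
is a self-adjoint element of $\mathcal R$. This proves (C1).

The splitting of $\mathfrak s$ is $D^{-1}K=D^{-1}\pi K+D^{-1}\pi'K$. For $K,S\in\mathfrak D'$ we have $\langle D^{-1}K,SD\rangle=\langle K,S\rangle=0$. If $v_a$ is odd, Proposition 2.3 gives $\kappa_a(-z,-w)=\kappa_a(z,w)$. Therefore
$$(\kappa\xi)^\dagger=\kappa(-w,-z)\,\xi^\dagger=-\kappa\,\xi^\dagger .$$
This proves (C2).

Finally, $\eta=D^{-1}(K_0,K_1)$ with $(K_0,K_1)\in\mathfrak D'$. So $\eta_0=O(D^{-2})$ and $Q\eta_1=B^{-1}K_1\in\mathcal R$. This proves (C3). ∎

### 4.2 Bi-Hamiltonian representations

Take $(n_0,n_1)=(2m,2n)$ in (3.8). The series $v_a$ are odd for every $\lambda$. We obtain compatible Poisson tensors $\mathcal P_1,\mathcal P_2$ on $\mathcal M$, and denote their brackets by $\{\,,\}^{m,n}_{1}$ and $\{\,,\}^{m,n}_{2}$.

**Theorem 4.2.** *For all positive integers $m$ and $n$, the two-component BKP hierarchy has the local bi-Hamiltonian representation*
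$$\frac{\partial F}{\partial t_k}=\{F,H_{k+2m}\}^{m,n}_1=\{F,H_k\}^{m,n}_2,\qquad \frac{\partial F}{\partial\hat t_k}=\{F,\hat H_{k+2n}\}^{m,n}_1=\{F,\hat H_k\}^{m,n}_2,$$
*where*
$$H_k=\frac{2m}k\int\operatorname{res}P^k\,\mathrm dx,\qquad\hat H_k=\frac{2n}k\int\operatorname{res}\hat P^k\,\mathrm dx .$$

*Proof.* With respect to (2.1), the gradients of $H_k$ and $\hat H_k$ are $(2mP^{k-1},0)$ and $(0,-2n\hat P^{k-1})$. They commute with $\mathbf P$, so (3.4) applies. There $v_a=w/n_a$ for $\mathcal P_2$ and $v_a=w^{1-n_a}/n_a$ for $\mathcal P_1$. The resulting flows are (4.1). ∎

We now express the pencil in the variables of [7]. Put
$$A=DP^{2m},\qquad\hat A=D\hat P^{2n},\qquad A_\lambda=A-\lambda D,\qquad\hat A_\lambda=\hat A-\lambda D .$$
Represent a covector by self-adjoint operators $X,\hat X$ such that $\delta F=\int\operatorname{res}(X\delta A+\hat X\delta\hat A)\,\mathrm dx$. Define, coefficientwise,
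$$M=XA_\lambda+\hat X\hat A_\lambda,\qquad M'=A_\lambda X+\hat A_\lambda\hat X,\qquad K=M'D-DM .$$

**Proposition 4.3.** *The pencil $\mathcal P_2-\lambda\mathcal P_1$ is given by*
$$\begin{aligned}\delta A&=-M'_-A_\lambda+A_\lambda M_-+D[P^{2m},\Gamma],\\ \delta\hat A&=M'_+\hat A_\lambda-\hat A_\lambda M_++D[\hat P^{2n},\Gamma],\end{aligned} \tag{4.2}$$
*where*
$$\Gamma=\frac1{2n}\sum_{\substack{\omega^{2n}=1\\\omega\ne\pm1}}\omega\,(W_\omega)_-,\qquad W_\omega Q-\omega QW_\omega=-B^{-1}K_+(1-\lambda Q^{2n}).$$
*For $n=1$ it is the pencil of [7]. For every $n$, its dispersionless limit is the $(m,n)$ pencil of [7].*

*Proof.* In Proposition 3.3 we have $Z=(XD,-\hat XD)$. Hence
$$\pi'(Z\mathbf L_\lambda)=(M_-,-M_+),\qquad D\eta=(K_-,-K_+).$$
Since $M'=-M^*$, we have $\operatorname{res}M'=\operatorname{res}M$, and so $K_\pm=M'_\pm D-DM_\pm$. Substituting into (3.9) gives (4.2), provided the term $\omega=-1$ drops out of $\Gamma$.

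To see that it does, consider the map $S\mapsto SB^{-1}D+DB^{-1}S$ from self-adjoint to skew-adjoint elements of $\mathcal R$. At order $\epsilon^0$ it multiplies even series by $2D/B$, which is a bijection onto the odd series. The map is therefore bijective. Let $S$ be the preimage of $K_+$. Then $W_{-1}=-B^{-1}S(1-\lambda Q^{2n})$ lies in $\mathcal R$, so $(W_{-1})_-=0$.

Without the terms in $\Gamma$, formula (4.2) is the quadratic $R$-matrix tensor of [7], evaluated at $(A_\lambda,\hat A_\lambda)$. For $n=1$ the sum defining $\Gamma$ is empty. In general $K=O(\epsilon)$, so the terms in $\Gamma$ are $O(\epsilon^2)$. They do not affect the dispersionless limit, which is the coefficient of $\epsilon$. ∎

The next result explains why the method of [7] stops at $n=1$.

**Proposition 4.4.** *For $n>1$ the quadratic $R$-matrix tensor, that is, (4.2) with $\lambda=0$ and $\Gamma$ omitted, is not tangent to the set of pairs $(DP^{2m},D\hat P^{2n})$.*

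*Proof.* Take $P=D$, $\hat P=D^{-1}$, $\hat X=0$ and $X=D^{-m}\theta D^{-m}$, where $\theta=e^{kx}$. Put $s=\epsilon k$. In terms of symbols,
$$K_+=ms\,\theta\,(2D+s),\qquad W_\omega=-\frac{ms\,\theta\,(2D+s)}{D-\omega(D+s)} .$$
It follows that
$$\operatorname{res}\Gamma=-\frac{ms^2\theta}{2n}\sum_{\substack{\omega^{2n}=1\\\omega\ne\pm1}}\frac{\omega(1+\omega)}{(1-\omega)^2}=\frac{m(n-1)(2n-1)}{6n}\,s^2\theta\ne0 .$$
Here we used $\sum(1-\omega)^{-1}=(d-1)/2$ and $\sum\omega(1-\omega)^{-2}=(1-d^2)/12$, where the sums run over the $d$-th roots of unity other than $1$.

Because $h$ is invertible, the correction term in (4.2) corresponds to exactly one variation of $\hat P$, namely $[\hat P,\Gamma]$. This gives $\delta B=D[D^{-1},\Gamma]=-s\,\Gamma D^{-1}$, which does not lie in $\mathcal R$. So the correction is not tangent. The whole of (4.2) is tangent, and therefore the $R$-matrix part is not. ∎

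### 4.3 Reductions of bi-Hamiltonian structures

The $(2m,2n)$-reduction is the constraint
$$P^{2m}=\hat P^{2n},\qquad\text{that is,}\qquad\mathbf L\in\mathfrak D^{\rm rat}. \tag{4.3}$$

We use the following description of the central invariants $c_i$ of a semisimple pencil [19, 20, 21]. Suppose that in canonical coordinates $q^i$ the metric of its dispersionless limit is $f^i(q^i-\lambda)\delta^{ij}$. Evaluate the pencil at constant fields and replace $\epsilon\partial$ by $s$. Then the roots in $\lambda$ of the determinant of the resulting matrix are
$$q^i+3f^ic_i\,s^2+O(s^3). \tag{4.4}$$

**Theorem 4.5.** *The constraint (4.3) defines a submanifold with the $m+n$ independent fields $u_0,\dots,u_{m-1},\hat u_0,\dots,\hat u_{n-1}$. Both brackets $\{\,,\}^{m,n}_{1,2}$ restrict to it and form a local bi-Hamiltonian structure of the reduced hierarchy. The restricted pencil is generically semisimple, and all its central invariants equal $1/12$.*

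*Proof.* *The submanifold.* The constraint says that $\pi'(A,\hat A)=0$. This pair is skew-adjoint, so it vanishes if and only if its coefficients at odd powers of $D$ vanish.

At $\epsilon=0$, the operator $\pi(A,\hat A)$ depends only on the listed fields. The odd coefficients of $\pi'(A,\hat A)$ then have the form
$$2m\,u_i+\cdots\quad(i\ge m),\qquad 2n\rho^{2n-1}\hat u_i+\cdots\quad(i\ge n),$$
where the dots depend on the listed fields and on fields with smaller index. These coefficients, together with the listed fields, are thus related to the original fields by a transformation that is triangular and invertible at $\epsilon=0$. It can be inverted order by order in $\epsilon$. Hence (4.3) expresses all other fields locally through the listed ones.

By Proposition 3.3, every Hamiltonian vector field of the pencil is tangent to (4.3). So both brackets restrict, and so do the equations of Theorem 4.2.

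*Canonical coordinates.* At constant fields, $\mathbf L$ is an even Laurent polynomial $\ell(D)=D^{2m}+\dots+\rho^{2n}D^{-2n}$. Generically it has $m+n$ pairs of simple critical points $\pm\zeta_i$. Put $q^i=\ell(\zeta_i)$, so that $\mathrm dq^i=\delta\ell(\zeta_i)$. Since $D^{2n}\delta\ell$ is a polynomial in $D^2$ of degree less than $m+n$, the $q^i$ are local coordinates.

For $\theta=e^{kx}$ and $s=\epsilon k$, formula (3.11) becomes the identity of symbols
$$\delta\ell=\Big(\frac{\ell(D+s)+\ell(D)}2-\lambda\Big)\xi-\big(\ell(D+s)-\ell(D)\big)\,\pi\kappa\xi. \tag{4.5}$$
Here $\xi=O(s)$ and $\pi\kappa\xi=O(1)$, and both are Laurent polynomials in $D$ at each order in $s$.

To leading order, the covector $\theta\,\mathrm dq^i$ is represented by $Z=\theta D/(D^2-\zeta_i^2)$, expanded at $\infty$ and at $0$. Therefore
$$\xi=s\,\theta\,\frac{D\,\ell'(D)}{D^2-\zeta_i^2}+O(s^2).$$
Evaluating (4.5) at $D=\zeta_j$ gives $\delta q^j=\frac12\ell''(\zeta_i)(q^i-\lambda)\,\delta^{ij}s\,\theta+O(s^2)$. Thus the $q^i$ are canonical coordinates, and $f^i=\frac12\ell''(\zeta_i)$.

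*Central invariants.* Let $\zeta_i(s)=\zeta_i-s/2+O(s^2)$ solve $\ell(\zeta+s)=\ell(\zeta)$, and put
$$\lambda_i(s)=\ell(\zeta_i(s))=q^i+\tfrac18\ell''(\zeta_i)\,s^2+O(s^3).$$
For $\lambda=\lambda_i(s)$, the right side of (4.5) vanishes at $D=\zeta_i(s)$ for every covector. Evaluation at $\zeta_i(s)$ is a nonzero linear form on the tangent space, since it reduces to $\mathrm dq^i$ at $s=0$. So $\lambda_i(s)$ is a root of the determinant. Comparison with (4.4) gives $c_i=1/12$. ∎

### 4.4 Other Hamiltonian structures

Nothing in Lemma 4.1 requires the kernels to come from powers of $P$ and $\hat P$.

**Theorem 4.6.** *For any nonzero $v_0,v_1\in w\,\mathbb C[[w^{-2}]]$ and any $c\in\mathbb C$, the tensor (3.2) built from the kernels of Proposition 2.3 is a local Poisson tensor. All flows (4.1) are Hamiltonian with respect to it.*

*Proof.* The first claim follows from Theorem 3.2 and Lemma 4.1. For odd $k$, the series $w^k/v_a$ is even, so it has an odd antiderivative $G_a$. By (3.4), the functionals $\int\operatorname{res}G_0(P)\,\mathrm dx$ and $\int\operatorname{res}G_1(\hat P)\,\mathrm dx$ generate $\partial/\partial t_k$ and $\partial/\partial\hat t_k$. ∎

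For example, take $v_0=w/(2m-1)$, $v_1=w$ and $c=\frac14$. Then $\Gamma=0$ in (3.9), and we recover the structure that [7] attaches to $(DP^{2m-1},D\hat P)$.

## 5 Hamiltonian structures for the dispersive Whitham hierarchy

### 5.1 Bi-Hamiltonian representations

Let $N\ge1$ be arbitrary, and let $\mathcal M$ consist of all tuples (2.2), with the $u_{a,i}$ and $\varphi_a$ as independent fields. Up to a change of fields, the dispersive Whitham hierarchy [12] is
$$\frac{\partial\mathbf P}{\partial t_{0,k}}=[(P_0^k)_+,\mathbf P],\qquad\frac{\partial\mathbf P}{\partial t_{a,k}}=[-(P_a^k)_-,\mathbf P],\qquad 1\le a\le N,\quad k\ge1. \tag{5.1}$$
For $N=1$ it is the extended KP hierarchy of [13].

**Theorem 5.1.** *For all positive integers $n_0,\dots,n_N$, formula (3.9) defines a local Poisson pencil on $\mathcal M$, and*
$$\frac{\partial F}{\partial t_{a,k}}=\{F,H_{a,k+n_a}\}_1=\{F,H_{a,k}\}_2,\qquad H_{a,k}=\frac{n_a}k\int\operatorname{res}P_a^k\,\mathrm dx,\qquad 0\le a\le N .$$

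*Proof.* Take $\mathfrak g=\mathfrak s=\mathfrak D$ and $\mathfrak s'=\mathfrak D'$. Then (C2) is immediate.

The variations $\delta P_0$ fill $(\mathcal D_0)_-$. For $a\ge1$, the variations
$$\delta Q_a=\delta(B_a^{-1})\,(D-\varphi_a)-B_a^{-1}\delta\varphi_a$$
fill $\mathcal R_a$, because this map is bijective at order $\epsilon^0$. For $V\in\mathfrak D'$ we have $[P_0,V_0]\in(\mathcal D_0)_-$ and $[Q_a,V_a]\in\mathcal R_a$. This gives (C1).

Since $\eta\in\mathfrak D'$, we have $Q_a\eta_a\in\mathcal R_a$ and $\eta_0=O(D^{-1})$. The residue theorem applied to $\xi$ gives
$$\operatorname{res}\eta_0=\operatorname{res}[P_0,Y_0]-\sum_{a\ge1}\operatorname{res}[P_a,Y_a].$$
This is $\epsilon\,\partial g$ with $g$ local, so (C3) holds.

Theorem 3.2 and Proposition 3.3 now give the pencil. The gradient of $H_{a,k}$ has a single nonzero component, equal to $n_0P_0^{k-1}$ if $a=0$ and to $-n_aP_a^{k-1}$ otherwise. So (3.4) yields (5.1). ∎

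For $N=1$ and $n_1=1$ we have $\Gamma=0$. With $Z=(X,-\hat X)$, formula (3.9) is then the pencil of [13, Lemma 3.4]. The case $n_1>1$ answers the question raised after Theorem 3.5 of that paper.

### 5.2 Reductions

Consider the constraint
$$P_0^{n_0}=P_1^{n_1}=\dots=P_N^{n_N},\qquad\text{that is,}\qquad\mathbf L\in\mathfrak D^{\rm rat}. \tag{5.2}$$

**Theorem 5.2.** *The constraint (5.2) defines a submanifold with $n_0+\dots+n_N+N-1$ independent fields. The pencil of Theorem 5.1 restricts to it. The restriction is generically semisimple, and all its central invariants equal $1/24$.*

*Proof.* Retain the fields $u_{0,1},\dots,u_{0,n_0-1}$ and, for $a\ge1$, the fields $\varphi_a,u_{a,0},\dots,u_{a,n_a-1}$. At $\epsilon=0$, the operator $\pi\mathbf L$ depends only on these. The coefficients of $\pi'\mathbf L$ then have the triangular form
$$n_0u_{0,i}+\cdots\quad(i\ge n_0),\qquad n_au_{a,0}^{n_a-1}u_{a,i}+\cdots\quad(i\ge n_a).$$
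As in Theorem 4.5, the constraint expresses the other fields locally through the retained ones. By Proposition 3.3 the pencil restricts.

At constant fields, $\mathbf L$ is a rational function $\ell(D)$. Generically it has as many simple critical points $\zeta_i$ as there are fields. The critical values $q^i$ are local coordinates, since the numerator of $\delta\ell$ over $\prod_a(D-\varphi_a)^{n_a+1}$ has degree less than the number of critical points.

Identity (4.5) holds unchanged. To leading order, $\theta\,\mathrm dq^i$ is now represented by $Z=\theta/(D-\zeta_i)$, so
$$\xi=s\,\theta\,\frac{\ell'(D)}{D-\zeta_i}+O(s^2),\qquad f^i=\ell''(\zeta_i).$$
The roots of the determinant are again $q^i+\frac18\ell''(\zeta_i)s^2+O(s^3)$. By (4.4), $c_i=1/24$. ∎

## 6 Conclusion

A choice of one Yang–Baxter kernel at each marked point, all with the same constant, defines a local Poisson bracket on the Lax operators. This gives dispersive bi-Hamiltonian structures with arbitrary pole orders for the two-component BKP and Whitham hierarchies and for their finite-field reductions. The $R$-matrix structures of [7, 13] are recovered in the cases where the sum $\Gamma$ is empty.

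We have not studied convergence in $\epsilon$ or the logarithmic flows of the Whitham hierarchy. Nor do we claim that Theorem 4.6 lists all local Hamiltonian structures of the two-component BKP hierarchy.

## References

1. M. A. Semenov-Tyan-Shanskii, What is a classical $r$-matrix?, *Funct. Anal. Appl.* 17 (1983).
2. L.-C. Li, S. Parmentier, Nonlinear Poisson structures and $r$-matrices, *Comm. Math. Phys.* 125 (1989).
3. W. Oevel, O. Ragnisco, $R$-matrices and higher Poisson brackets for integrable systems, *Physica A* 161 (1989).
4. E. Date, M. Jimbo, M. Kashiwara, T. Miwa, Transformation groups for soliton equations IV, *Physica D* 4 (1982).
5. S.-Q. Liu, C.-Z. Wu, Y. Zhang, On the Drinfeld–Sokolov hierarchies of D type, arXiv:0912.5273.
6. C.-Z. Wu, D. Xu, Bihamiltonian structure of the two-component Kadomtsev–Petviashvili hierarchy of type B, arXiv:1001.4126.
7. C.-Z. Wu, $R$-matrices and Hamiltonian structures for certain Lax equations, arXiv:1012.5245.
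8. C.-Z. Wu, D. Xu, A class of infinite-dimensional Frobenius manifolds and their submanifolds, arXiv:1103.4048.
9. V. Kac, J. van de Leur, Multicomponent KP type hierarchies and their reductions, associated to conjugacy classes of Weyl groups of classical Lie algebras, arXiv:2304.05737.
10. M. Chen, J. Cheng, J. Wang, Transformations of the 2-component BKP tau functions, arXiv:2511.15384.
11. A. Basalaev, On B type family of Dubrovin–Frobenius manifolds and their integrable systems, arXiv:2309.09054.
12. B. M. Szablikowski, M. Błaszak, Dispersionful analogue of the Whitham hierarchy, arXiv:0707.1082.
13. C.-Z. Wu, X. Zhou, An extension of the Kadomtsev–Petviashvili hierarchy and its Hamiltonian structures, arXiv:1502.04787.
14. B. Enriquez, A. Yu. Orlov, V. N. Rubtsov, Dispersionful analogues of Benney's equations and $N$-wave systems, *Inverse Problems* 12 (1996).
15. S.-Q. Liu, Y. Zhang, X. Zhou, Central invariants of the constrained KP hierarchies, *J. Geom. Phys.* 97 (2015).
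16. G. Carlet, J. van de Leur, S. Shadrin, Hirota equations and reduced multi-component KP integrability of total descendant potential, arXiv:2612.47417.
17. J.-H. Lu, M. Yakimov, Group orbits and regular partitions of Poisson manifolds, arXiv:math/0609732.
18. J.-H. Lu, V. Mouquin, Mixed product Poisson structures associated to Poisson Lie groups and Lie bialgebras, arXiv:1504.06843.
19. B. Dubrovin, S.-Q. Liu, Y. Zhang, Frobenius manifolds and central invariants for the Drinfeld–Sokolov bihamiltonian structures, arXiv:0710.3115.
20. G. Falqui, P. Lorenzoni, Exact Poisson pencils, $\tau$-structures and topological hierarchies, arXiv:1106.1546.
21. P. Lorenzoni, M. Pedroni, A. Raimondo, Poisson pencils: reduction, exactness, and invariants, arXiv:1811.11830.
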